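\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\inn}[2]{\mathbf{#1}\textbf{-in-}\mathbf{#2}}
\newcommand{\odd}{\mathbf{odd}\textbf{-in-}\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\PCSP}{PCSP}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\AIP}{\mathrm{AIP}}

\title{Short proofs of the dichotomies around $\PCSP(\inn{t}{k},\NAE)$}
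\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brandts and \v{Z}ivn\'y proved two dichotomies for promise constraint
satisfaction problems near the tractable template $(\inn{t}{k},\NAE)$. Apart
from one parity exception in each case, enlarging $\inn{t}{k}$ defeats the
$\BLP+\AIP$ algorithm, and shrinking $\NAE$ makes the problem NP-hard.

We give short proofs of both theorems in full. For the first, we write down an
instance with three variables on which the algorithm errs. The argument uses
only the definition of the algorithm, and no polymorphisms. For the second, two
elementary arguments about covers of a finite set replace the appeals to
Schaefer's theorem and to the classification of symmetric Boolean promise
problems.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How much can one change the 1-in-3 versus Not-All-Equal problem before it stops
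being easy? We are given triples of Boolean variables and are promised that some
assignment makes exactly one variable true in each triple. We must find an
assignment under which no triple is constant. Brakensiek and
Guruswami~\cite{BG21} showed that this can be done in polynomial time. Brandts
and \v{Z}ivn\'y~\cite{BZ22} showed that almost any change to either relation
breaks the known algorithms. This note gives simpler proofs of their results.

\paragraph{Constraint satisfaction}
For a fixed finite relational structure $\A$, the problem $\CSP(\A)$ asks
whether an input structure has a homomorphism to $\A$. Every such problem is in
P or NP-complete. This is due to Schaefer~\cite{Sch78} for two-element domains
and to Bulatov~\cite{Bul17} and Zhuk~\cite{Zhu20} in general. Both 1-in-3-SAT and
Not-All-Equal-SAT are on the hard side.

\paragraph{Promise constraint satisfaction}
In $\PCSP(\A,\B)$, the input is guaranteed to map to $\A$, and a map to $\B$ is
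sought~\cite{AGH17,BG21,BBKO21}. No dichotomy is known here, even for
two-element domains. The problem above is $\PCSP(\inn{1}{3},\NAE)$. It is solved
by the affine integer relaxation $\AIP$, and so is its generalisation to $t$ true
variables out of $k$. A stronger algorithm, $\BLP+\AIP$, first runs a linear
program to restrict the integer system~\cite{BGWZ20}.

\paragraph{Related work}
For templates with added tuples, the proof in~\cite{BZ22} starts from the
characterisation of $\BLP+\AIP$ by block-symmetric polymorphisms~\cite{BGWZ20}.
It excludes these polymorphisms by constructing tableaux, in four propositions
with three cases each. Nakajima and \v{Z}ivn\'y~\cite{NZ24} later proved that
$\BLP+\AIP$ solves no more than $\AIP$ when the promise is a single
\emph{balanced} relation. Their theorem offers a second route, which again passes
through the polymorphism characterisations and leaves the failure of $\AIP$ to be
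shown.

For templates with removed tuples, the proof in~\cite{BZ22} combines Schaefer's
theorem with the dichotomy for symmetric Boolean PCSPs of Ficak, Kozik,
Ol\v{s}\'ak, and Stankiewicz~\cite{FKOS19}, and checks the tractable families of
both results one at a time. Non-Boolean variations of $(\inn{1}{3},\NAE)$ are
studied in~\cite{BBB21,CKKNZ24}.

\paragraph{Contributions}
We reprove both main theorems of~\cite{BZ22}, stated below as
Theorems~\ref{thm:add} and~\ref{thm:rem}.

For added tuples, we exhibit an instance that fools $\BLP+\AIP$. Its variables
are three consecutive integers, and the integer solution assigns each variable to
itself. Its constraints force the three variables to receive different Boolean
values. One fact from linear algebra supplies both the integer and the fractional
solution. The pigeonhole argument on three consecutive numbers comes
from~\cite{BZ22}, where the numbers are row weights of tableaux. Our fractional
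solution amounts to checking balancedness in the sense of~\cite{NZ24}, but we do
not use the theorem proved there.

For removed tuples, we show directly that each polymorphism changes value on a
small set of coordinates, and cannot do so on many disjoint sets. This two-step
plan is from~\cite{FKOS19}, as are the ideas of padding with constant rows,
taking unions of disjoint sets, and looking at minimal sets where the value
changes. What we add is an exchange argument for the first step and a periodicity
argument for the second. The only outside result needed for hardness is a general
Label Cover criterion (Theorem~\ref{thm:chain}). A criterion of this kind also
underlies~\cite{FKOS19}, and hence the original proof.

\section{Preliminaries}
\label{sec:prelims}

Write $[n]=\{1,\ldots,n\}$, and $|\bu|$ for the sum of the entries of a vector
$\bu$. For a Boolean tuple this is its \emph{weight}. Throughout, $k\geq3$ and
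$1\leq t<k$. Our templates consist of structures on $\{0,1\}$ with one $k$-ary
relation, and we identify each structure with its relation. The relations
$\inn{t}{k}$, $\odd$, and $\NAE$ consist of the tuples whose weight is,
respectively, equal to $t$, odd, and different from $0$ and $k$.

An \emph{instance} $\X$ is a finite set of variables with a set of $k$-tuples of
variables, called \emph{constraints}. We write $\X\to\A$ if some Boolean
assignment sends every constraint into $\A$. For $\A\subseteq\B$, the decision
version of $\PCSP(\A,\B)$ is to distinguish $\X\to\A$ from $\X\not\to\B$. The
search version is to find an assignment witnessing $\X\to\B$, given that
$\X\to\A$. We prove tractability for search and hardness for decision.

We view an $n$-ary Boolean function $f$ as a function on the subsets of $[n]$,
and put $\overline{A}=[n]\setminus A$. A set $A$ is a \emph{$1$-set} if $f(A)=1$
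and a \emph{$0$-set} if $f(A)=0$. The function $f$ is a \emph{polymorphism} of
$(\A,\B)$ if applying it to the rows of any $k\times n$ matrix with columns in
$\A$ yields a tuple in $\B$. For $\pi\colon[n]\to[m]$, we write
$f\xrightarrow{\pi}g$ if $g(A)=f(\pi^{-1}(A))$ for all $A\subseteq[m]$. The
following criterion is due to Brandts, Wrochna, and \v{Z}ivn\'y.

\begin{theorem}[{\cite[Corollary~4.2]{BWZ21}}]\label{thm:chain}
Let $(\A,\B)$ be a template and let $K,\ell$ be constants. Assign to each
polymorphism $f$ a set $I(f)$ of at most $K$ of its coordinates. Suppose that for
every chain of polymorphisms
$f_1\xrightarrow{\pi_{1,2}}f_2\xrightarrow{\pi_{2,3}}\cdots
\xrightarrow{\pi_{\ell-1,\ell}}f_\ell$
there are $i<j$ with $\pi_{i,j}(I(f_i))\cap I(f_j)\neq\emptyset$, where
$\pi_{i,j}=\pi_{j-1,j}\circ\cdots\circ\pi_{i,i+1}$. Then $\PCSP(\A,\B)$ is
NP-hard.
\end{theorem}

\subsection{Algorithms}

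A \emph{combination} of $\A$ is a family of rational coefficients
$(c_\ba)_{\ba\in\A}$ with sum $1$. It \emph{represents} the vector
$\sum_\ba c_\ba\ba$. Both relaxations of an instance ask for a number $z_v$ for
each variable $v$ and, for each constraint $(v_1,\ldots,v_k)$, a combination
representing $(z_{v_1},\ldots,z_{v_k})$. The \emph{unknowns} are the coefficients
together with the numbers $z_v$ and $1-z_v$. In $\BLP$ they must be non-negative,
and in $\AIP$ they must be integers.

The algorithm $\AIP$ accepts if its system has a solution, which can then be
found in polynomial time~\cite{KB79}. The algorithm $\BLP+\AIP$ takes a relative
interior point of the $\BLP$ polytope, rejecting if the polytope is empty. It
accepts if $\AIP$ has a solution that is zero wherever this point is zero. An
unknown that is positive somewhere on the polytope is positive throughout its
relative interior. So $\BLP+\AIP$ accepts whenever some $\BLP$ solution is
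positive on the support of some $\AIP$ solution.

Both algorithms accept if $\X\to\A$. An algorithm \emph{solves} $\PCSP(\A,\B)$ if
it accepts only instances with $\X\to\B$.

\section{Results}
\label{sec:results}

In both theorems, $S$ is any non-empty set of Boolean $k$-tuples whose weights
lie outside $\{0,t,k\}$. They are Theorems~11 and~14 of~\cite{BZ22}, with the
explicit counterexample added to the first.

\begin{theorem}[\textbf{Main \#1}]\label{thm:add}
$\AIP$ solves $\PCSP(\inn{t}{k}\cup S,\NAE)$ when $k$ is even, $t$ is odd, and
all weights occurring in $S$ are odd. In every other case $\BLP+\AIP$ fails to
solve it. In fact, $\BLP+\AIP$ then accepts an instance $\X\not\to\NAE$ with
three variables and at most three constraints.
\end{theorem}

\begin{theorem}[\textbf{Main \#2}]\label{thm:rem}
$\PCSP(\inn{t}{k},\NAE\setminus S)$ is solvable in polynomial time when $k$ is
even, $t$ is odd, and all weights occurring in $S$ are even. In every other case
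it is NP-hard.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:rem} also settles $\PCSP(\inn{t}{k},\T)$ for every Boolean $\T$
to which $\inn{t}{k}$ maps homomorphically. The problem is trivial if $\T$ has a
constant tuple. Otherwise, after swapping $0$ and $1$ in $\T$ if necessary, we
have $\inn{t}{k}\subseteq\T\subseteq\NAE$. The problem is then tractable if
$\T=\NAE$~\cite{BG21}, or if $k$ is even, $t$ is odd, and $\odd\subseteq\T$. It
is NP-hard in the remaining cases. The auxiliary Theorem~13 of~\cite{BZ22} should
be read with this second exception, since as printed it overlooks targets
strictly between $\odd$ and $\NAE$.
\end{remark}

The positive halves of the two theorems have a common proof, which uses $\odd$ as
an intermediate relation just as in~\cite{BZ22}.

\begin{proof}[Proof of tractability in Theorems~\ref{thm:add} and~\ref{thm:rem}]
In both cases the template $(\A,\B)$ satisfies $\A\subseteq\odd\subseteq\B$.
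Take an $\AIP$ solution. For each constraint,
\[
z_{v_1}+\cdots+z_{v_k}=\sum_{\ba\in\A}c_\ba|\ba|
\equiv\sum_{\ba\in\A}c_\ba=1\pmod 2 .
\]
So the assignment $v\mapsto z_v\bmod 2$ sends every constraint into $\B$.
\end{proof}

\section{Adding tuples}
\label{sec:add}

Assume that we are in the negative case of Theorem~\ref{thm:add}. Then we can fix
$\bx\in S$, of weight $d$, such that $t$ is even, or $d$ is even, or $k$ is odd.
Put $R=\inn{t}{k}\cup\{\bx\}$. The other tuples of $S$ will always have
coefficient zero.

\begin{proposition}\label{prop:span}
Let $\mathbb{K}$ be $\Z$ or $\Q$. Suppose that $\bu\in\mathbb{K}^k$ and
$|\bu|=t+r(d-t)$ with $r\in\mathbb{K}$. Then $\bu$ is represented by a
combination of $R$ with coefficients in $\mathbb{K}$ in which $\bx$ has
coefficient $r$.
\end{proposition}

\begin{proof}
Take any $\ba\in\inn{t}{k}$. The entries of $\bu-r\bx-(1-r)\ba$ sum to zero, so
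this vector is a $\mathbb{K}$-linear combination of differences $\be_i-\be_j$ of
unit vectors. Since $1\leq t<k$, each of these is a difference of two tuples of
weight $t$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:add}]
Call $\bu\in\Z^k$ \emph{admissible} if $d-t$ divides $|\bu|-t$. Let
$V=\{0,1,2\}$ if $t$ or $d$ is even, and let $V=\{-1,0,1\}$ otherwise. In the
latter case $t$ and $k$ are both odd.

\emph{The instance.}
For each two-element subset of $V$ there is an admissible tuple with entries in
that subset:
\begin{itemize}
\item over two consecutive integers, $|\bu|$ takes $k+1$ consecutive values, and
$0<|d-t|<k$;
\item over $\{0,2\}$, it takes every even value from $0$ to $2k$, including $t$
or $d$;
\item over $\{-1,1\}$, it takes every odd value from $-k$ to $k$, including $t$.
\end{itemize}
Let $\X$ have variable set $V$, with one such tuple as a constraint for each of
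the three subsets. Any Boolean assignment gives two variables the same value, and
so makes their constraint constant. Hence $\X\not\to\NAE$.

\emph{The integer solution.}
Put $z_v=v$. Every constraint is admissible, so Proposition~\ref{prop:span} over
$\Z$ represents it by an integer combination of $R$.

\emph{The fractional solution.}
The uniform combination $\mu$ of $\inn{t}{k}$ represents $(t/k,\ldots,t/k)$.
Proposition~\ref{prop:span} over $\Q$, with $r=1$, gives a combination $\sigma$
of $R$ that represents $(d/k,\ldots,d/k)$ and has $\sigma_\bx=1$. For small
rational $\varepsilon>0$, the combination $(1-\varepsilon)\mu+\varepsilon\sigma$
is positive on all of $R$ and represents a constant vector $(p,\ldots,p)$ with
$0<p<1$. Use it for every constraint, and put $z_v=p$ for every $v$.

This $\BLP$ solution is positive on the support of the $\AIP$ solution, so
$\BLP+\AIP$ accepts $\X$.
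\end{proof}

For example, when $(k,t,d)=(6,1,4)$ one can take the constraints $(1,0,0,0,0,0)$,
$(2,1,1,1,1,1)$, and $(2,2,0,0,0,0)$ on the variables $0,1,2$.

\begin{remark}
Repeated variables in constraints are not essential. Replace each variable by
$2k-1$ copies, and each constraint by all tuples obtained from it by substituting
pairwise distinct copies. Both solutions carry over. Any Boolean assignment is
constant on some $k$ copies of each variable, so the new instance still does not
map to $\NAE$.
\end{remark}

\section{Removing tuples}
\label{sec:rem}

Assume that we are in the negative case of Theorem~\ref{thm:rem}. Then some tuple
of $S$ has a weight $d$, with $0<d<k$, such that
\begin{equation}\label{eq:parity}
t\text{ is even, or }d\text{ is odd, or }k\text{ is odd.}
\end{equation}
Let $f$ be an $n$-ary polymorphism of $(\inn{t}{k},\NAE\setminus S)$. A
\emph{$t$-cover} is a list of subsets of $[n]$ in which every element occurs
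exactly $t$ times. The $t$-covers of length $k$ are precisely the lists of rows
of matrices with columns in $\inn{t}{k}$. As the rows may be reordered freely,
\begin{equation}\label{eq:cover}
\text{the number of $1$-sets in a $t$-cover of length $k$ is never $0$, $d$, or $k$.}
\end{equation}
Call a set $A$ \emph{active} if $f(A)\neq f(\emptyset)$ or
$f(\overline{A})\neq f([n])$. We show, using only \eqref{eq:parity}
and~\eqref{eq:cover}, that $f$ has an active set of size less than $k$ and has no
$k^3$ pairwise disjoint active sets.

We first normalise. Conditions \eqref{eq:parity} and~\eqref{eq:cover}, and the
family of active sets, are preserved when $(f,t,d)$ is replaced by $(1-f,t,k-d)$.
They are also preserved when it is replaced by $(f',k-t,k-d)$, where
$f'(A)=1-f(\overline{A})$. The cover by $t$ copies of $[n]$ and $k-t$ copies of
$\emptyset$ shows that $f(\emptyset)\neq f([n])$. By the first replacement we may
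take $f(\emptyset)=0$, and then the same cover shows that $d\neq t$. By the
second we may take $t<d$. So in the next two propositions we assume
\[
f(\emptyset)=0,\qquad f([n])=1,\qquad 0<t<d<k .
\]

\begin{proposition}\label{prop:small}
Some active set has fewer than $k$ elements.
\end{proposition}

\begin{proof}
Suppose not. Then every set with fewer than $k$ elements is a $0$-set, and its
complement is a $1$-set. Consider $t$-covers of length $d$ of the form
\[
Y_1,\ \ldots,\ Y_m,\ C,\ \text{followed by \emph{spare} copies of $\emptyset$ and $[n]$,}
\]
where $C$ is arbitrary and there are distinct elements $y_i\in Y_i$ with
$f(Y_i)=1$ and $f(Y_i\setminus\{y_i\})=0$. The cover by $t$ copies of $[n]$ and
$d-t$ copies of $\emptyset$ has this form with $m=0$. Choose one with $m$ as
large as possible, and put $F=\{y_1,\ldots,y_m\}$. Note that $|F|<k$.

\smallskip\noindent\textbf{Case 1}: $f(C)=1$.
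There is a spare $\emptyset$. Otherwise all $d$ members are $1$-sets, and
appending $k-d$ empty sets contradicts~\eqref{eq:cover}. Delete the elements of
$C\setminus F$ from $C$ one at a time. Since $f(C\cap F)=0$, we meet a $1$-set
$Y\subseteq C$ and an element $y\in Y\setminus F$ with $f(Y\setminus\{y\})=0$.
Replace the pair $C,\emptyset$ by $Y,\ C\setminus Y$.

\smallskip\noindent\textbf{Case 2}: $f(C)=0$.
There is a spare $[n]$. Otherwise, deleting each $y_i$ from $Y_i$ and appending
$F$ and $k-d-1$ empty sets gives a $t$-cover by $k$ $0$-sets, contrary
to~\eqref{eq:cover}. Add the elements of $\overline{F}\setminus C$ to $C$ one at
a time. Since $f(C\cup\overline{F})=1$, we meet a $1$-set $Y\supseteq C$ and an
element $y\in Y\setminus F$ with $f(Y\setminus\{y\})=0$. Replace the pair
$C,[n]$ by $Y,\ C\cup\overline{Y}$.

\smallskip
In both cases the new list is a $t$-cover of the required form, with
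$Y_{m+1}=Y$ and $y_{m+1}=y$. This contradicts the choice of $m$.
\end{proof}

\begin{proposition}\label{prop:few}
There are no $k^3$ pairwise disjoint active sets.
\end{proposition}

\begin{proof}
Put $e=d-t\geq1$. We use three rules, in each of which the listed sets are
pairwise disjoint and $W$ is their union.
\begin{enumerate}[(a)]
\item For $1$-sets $A_1,\ldots,A_e$ and any set $U$, we have $f(U)=f(\overline{W})$.
\item For sets $A_1,\ldots,A_t$ whose complements are $0$-sets, we have $f(W)=1$.
\item For $1$-sets $A_1,\ldots,A_{k-t}$, we have $f(\overline{W})=0$.
\end{enumerate}
For (a), take $A_1,\ldots,A_e,U,\overline{W}$ with $t-1$ copies of $[n]$ and
$k-d-1$ copies of $\emptyset$. This $t$-cover has $d-1+f(U)+f(\overline{W})$
$1$-sets, and that number is not $d$. For (b), apply~\eqref{eq:cover} to
$\overline{A_1},\ldots,\overline{A_t},W$ with $k-t-1$ copies of $\emptyset$. For
(c), apply it to $A_1,\ldots,A_{k-t},\overline{W}$ with $t-1$ copies of $[n]$.

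Suppose that there are $k^3$ disjoint active sets. Either $k^2$ of them are
$1$-sets, or $tk^2$ of them have $0$-sets as complements, in which case (b)
applies to groups of $t$. Either way we obtain $k^2$ disjoint $1$-sets, which we
call \emph{blocks}. A \emph{$u$-union} is a union of $u$ blocks.

Let $0\leq u\leq k^2-e$. By (a), $f(U)=f(\overline{W})$ whenever a $u$-union $U$
lies in a $(u+e)$-union $W$. Two $u$-unions that differ by the exchange of one
block lie in a common $(u+e)$-union, and so have the same value. Hence all
$u$-unions, and the complements of all $(u+e)$-unions, have a common value
$g(u)$. We have $g(0)=0$ and $g(1)=1$. Applying (a) with $A_1$ a $p$-union and
$A_2,\ldots,A_e$ single blocks gives
\begin{equation}\label{eq:period}
\text{if }g(p)=1,\text{ then }g(u)=g(u+p-1)\text{ whenever both sides are defined.}
\end{equation}

Since $g(0)\neq g(1)$, this forces $g(2)=0$. Thus the complements of $e$-unions
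and of $(e+2)$-unions are $0$-sets, and (b) gives $g(te)=g(te+2)=1$. These values
are defined because $te+2+e\leq k(k-2)+2\leq k^2$. Now~\eqref{eq:period} with
$p=te$ and $u=3$ gives $g(3)=1$. Then~\eqref{eq:period} with $p=3$ shows that
$g(u)=u\bmod 2$ throughout.

It follows that $te$ is odd. Applying (c) to $k-t$ blocks gives $g(k-d)=0$, so
$k-d$ is even. Hence $t$ is odd while $d=t+e$ and $k$ are even, contrary
to~\eqref{eq:parity}.
\end{proof}

It remains to pull small sets back along a chain, as is done for ``smug sets''
in~\cite{BWZ21}.

\begin{proof}[Proof of the negative part of Theorem~\ref{thm:rem}]
For each polymorphism $f$, let $I(f)$ be an active set of size less than $k$,
given by Proposition~\ref{prop:small}. Take a chain as in
Theorem~\ref{thm:chain} with $\ell=k^3$, and let $\pi_{1,1}$ be the identity.
Preimages commute with complements, so each of the sets $\pi_{1,i}^{-1}(I(f_i))$
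is active for $f_1$. By Proposition~\ref{prop:few}, two of them, with indices
$i<j$, share an element $v$. Then
$\pi_{1,j}(v)\in\pi_{i,j}(I(f_i))\cap I(f_j)$, and Theorem~\ref{thm:chain} gives
NP-hardness.
\end{proof}

\end{document}
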